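# The Complexity of Languages of Continuous Vector Addition Systems with States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition sequences leading from one configuration of a continuous vector addition system with states (VASS) to another form a regular language. Balasubramanian, Hague, Majumdar, Thinniyam and Zetzsche proved this and asked whether an automaton for the language has a primitive recursive construction. We show that it does not: with $d$ counters and $d$ transitions, the number of states can reach level $d-2$ of the fast-growing hierarchy. From the geometry of runs along a fixed word, we also derive a construction at level $d$, for any number of transitions. Finally, we prove that language inclusion and equivalence for continuous VASS are Ackermann-complete.

## 1 Introduction

A vector addition system with states (VASS) is a finite automaton whose transitions add integer vectors to nonnegative counters. VASS are a standard model of concurrency, but their reachability problem is Ackermann-complete [6, 10, 11].

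*Continuous VASS* [4] relax the model by letting every update be scaled by a coefficient $0<\alpha\le1$. Reachability is then NP-complete [4], and without states it is in P [8]. Its complexity in fixed dimension is studied in [2].

Much less is understood about *which* transition sequences lead to a given target. Consider the vectors
$$a_0=(1,-1,0),\qquad a_1=(-1,2,-1),\qquad a_2=(-1,0,2).$$
For $i,j\ge1$ and $\xi<1$, the word $a_2(a_1a_0)^i\,a_2(a_1a_0)^j$ leads from $(\xi,0,0)$ to $(1,0,0)$ exactly when $\xi\ge(1+2^{-i})(1+2^{-j})/4$. If $i$ is barely large enough, then $j$ must be very large. We will see that this effect can be nested, at the price of one counter per level.

*Languages of continuous VASS.* Balasubramanian et al. [3] proved that the sequences leading from a given source to a given target form an effectively regular language. It follows that continuous counters can be added to many infinite-state models, including lossy channel systems and higher-order recursion schemes, without losing decidability. Their automaton has an Ackermannian size bound, and their lower bound is nonelementary. They leave open whether a primitive recursive construction exists [3, Section 2].

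Table 1 compares the known bounds with ours.

| Problem | Dimension | Previously | This work |
|---|---|---|---|
| Automaton size | arbitrary | nonelementary, at most Ackermannian | Ackermannian |
| Automaton size | fixed $d$ | at least $\lfloor d/5\rfloor$-fold exponential | between levels $d-2$ and $d$ |
| Inclusion, equivalence | arbitrary | decidable | Ackermann-complete |
| Inclusion, equivalence | fixed $d\ge12$ | decidable | $\mathbf F_{d-9}$-hard, in $\mathbf F_{d+1}$ |

*Table 1. Bounds for languages of continuous VASS. The earlier ones are stated in, or follow from, [3].*

**Automaton size.** The lower bound of [3] uses $5h$ counters to force an $h$-fold exponential number of states. Ours is already nonelementary with five counters. We know of no earlier primitive recursive upper bound in fixed dimension.

**Inclusion and equivalence.** For labelled discrete VASS these problems are undecidable [9], and they are Ackermann-complete in the deterministic case [5]. For continuous VASS they are decidable by regularity. Our hardness result holds although nonemptiness is in NP.

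*Our contributions.* We answer the question of [3] negatively (Theorem 6), give an upper bound two levels above the lower bound (Theorem 5), and settle the complexity of inclusion and equivalence (Theorem 10).

Our starting point is the geometric approach of Almagor, Ghosh, Leys and Pérez [1]. They describe the effects of paths and cycles by relative interiors of zonotopes and cones, and they merge cycles that have the same linear span. We apply both ideas to a fixed word, with nonnegative counters. Many factors with the same span behave locally like that subspace, and this lets us cut every accepted word at a configuration of bounded size (Theorem 1). In particular, we obtain a new proof of regularity. Our lower bounds use a variant of the multiplier gadget of [1], without its zero tests.

Several other ideas are borrowed. The three-phase run in Lemma 2 adapts arguments of Fraca and Haddad [8] and of Blondin and Haase [4]. Induction on the dimension of a span was used for discrete VASS by Leroux and Schmitz [11]. The greedy approximation in Lemma 8 resembles the recursion for fusible numbers [7]. Deriving Ackermann-hardness from a bounded version of an undecidable problem goes back to Mayr and Meyer [12].

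Two calculations of growth rates are given in the appendix.

## 2 Preliminaries

**Geometry and sizes.** All numbers are rational. We write $\operatorname{supp}(x)$ for the set of nonzero coordinates of a vector $x$. For a word $w$ whose letters are vectors, $\operatorname{span}(w)$ is the linear span of its letters, and the *rank* of $w$ is the dimension of this span. The *relative interior* of a convex set is its interior within its affine hull.

The *size* of an object is the length of its binary encoding. Thus the nonzero entries of a vector of size at most $K$ have absolute values in $[2^{-K},2^K]$. A *linear constraint* is a linear equation or a strict or nonstrict linear inequality. We use two standard facts [14]. Projections of polyhedra are polyhedra. Solvability of a finite set of linear constraints is decidable in polynomial time, and a solvable set has a solution of polynomial size.

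### 2.1 Continuous VASS

**Words and runs.** Let $w=a_1\cdots a_m$ be a word over $\mathbb Z^d$. Consider vectors $x=x_0,\dots,x_m=y$ in $\mathbb Q_{\ge0}^d$ with $x_i=x_{i-1}+\alpha_ia_i$. They form

- a *run* if all $\alpha_i\in(0,1]$, written $x\xrightarrow{w}y$;
- a *lazy run* if all $\alpha_i\in[0,1]$, written $x\overset{w}{\rightsquigarrow}y$;
- a *signed run* if all $\alpha_i\in[-1,1]$.

Counters are nonnegative in all three cases. The last two notions serve only as proof devices.

For fixed $w$, the pairs $(x,y)$ with $x\overset{w}{\rightsquigarrow}y$ form a closed polyhedron. A lazy run on a (scattered) subword of $w$ extends to one on $w$ by zero coefficients. A convex combination of a run and a lazy run on $w$ is a run, provided the run has positive weight.

**Languages.** A *continuous VAS* is a finite set $\Sigma\subseteq\mathbb Z^d$. Its languages are
$$L_\Sigma(x,y)=\{w\in\Sigma^*\mid x\xrightarrow{w}y\}.$$
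A *continuous VASS* $\mathcal V$ is a finite directed multigraph with an initial state, a final state, and a label in $\mathbb Z^d$ on each transition. The language $L_{\mathcal V}(x,y)$ consists of the paths from the initial to the final state whose sequence of labels $w$ satisfies $x\xrightarrow{w}y$. A *labelled language* is the image of such a language under a morphism.

### 2.2 Fast-growing functions

Let $F_0(n)=n+1$ and $F_{j+1}(n)=F_j^{\,n+1}(n)$, where exponents on functions denote iteration. Then $F_1(n)=2n+1$, the function $F_2$ is exponential, and $F_3$ grows like a tower of exponentials.

We use the complexity classes of [13]. For $j\ge3$, the class $\mathbf F_j$ contains the problems decidable in time $F_j(p(n))$, where $p$ is computable in time $F_{j-1}^{O(1)}$. Reductions may take time $F_{j-1}^{O(1)}$. The class Ackermann is defined by time $F_{p(n)}(p(n))$, with primitive recursive $p$ and primitive recursive reductions.

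## 3 The Geometry of Runs along a Fixed Word

This section shows that an accepted word can be cut at any position, with an intermediate vector whose size does not depend on the word.

**Theorem 1.** *Let $d\ge2$, and let $\Sigma\subseteq\mathbb Z^d$ and $x,y\in\mathbb Q_{\ge0}^d$ have total size $n$. If $uv\in L_\Sigma(x,y)$, then $x\xrightarrow{u}z\xrightarrow{v}y$ for some $z$ of size at most $F_d^{O(d)}(n)$. The implied constant is absolute.*

The idea is to replace a word by its span and to take a small solution of the relaxed problem. We then move from a true solution towards the small one along a straight line. Either we arrive, or we are stopped at a point where the word uses few factors of full rank. In the second case it splits into boundedly many words of lower rank.

### 3.1 From words to subspaces

**Lemma 2.** *There is a polynomial $P$ with the following property. Let $x\xrightarrow{w}y$, where $w\in\Sigma^*$ and $V=\operatorname{span}(w)\neq\{0\}$. Let $x^*,y^*\ge0$ satisfy*
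$$\operatorname{supp}(x)\subseteq\operatorname{supp}(x^*),\qquad \operatorname{supp}(y)\subseteq\operatorname{supp}(y^*),\qquad y^*-x^*\in V,$$
*and let $K$ bound the sizes of $\Sigma$, $x^*$ and $y^*$. If $w$ is a concatenation of $N\ge2^{P(K)}$ factors that each span $V$, then there is a signed run on $w$ from $x^*$ to $y^*$.*

*Proof.* Let $I$ be the set of coordinates on which $V$ is not identically zero. Let $M$ be the largest absolute value of an entry of $\Sigma$, and put $\mu_j=2^{-K}(2M)^{-j}$.

We traverse the first factor from $x^*$ and maintain two properties. After $j$ nonzero steps, every positive entry is at least $\mu_j$. Also, the current support contains the supports of all vectors seen so far in the given run.

If the next letter $a$ has no positive entry outside the current support, we give it coefficient $0$. Otherwise we give it coefficient $\mu_{j+1}$. A coordinate on which $a$ is negative is positive in the given run before this step, so it lies in our support. It loses at most $M\mu_{j+1}=\mu_j/2$. Newly positive entries are at least $\mu_{j+1}$, since $a$ is integral. Both properties are therefore preserved.

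Every nonzero step enlarges the support, so there are at most $d$ of them. Every coordinate in $I$ is changed by some letter of the factor, and is positive in the given run just before or just after that letter. We thus arrive at a vector $c\in x^*+V$ whose entries on $I$ are at least $\mu_d$. All its entries are at most $2^K+1$.

Reversing the given run and negating its letters, we find in the same way a vector $c'\in y^*+V$, with the same bounds, from which the last factor leads lazily to $y^*$.

Each of the $N-2$ remaining factors contains a basis of $V$. By Cramer's rule, $c'-c\in V$ is a combination of this basis with coefficients of absolute value at most $D=d!\,M^d2^{K+1}$. In each factor we use these coefficients, divided by $N-2$, on one occurrence of each basis letter, and we use $0$ elsewhere.

Between factors, the current vector lies on the segment from $c$ to $c'$. Within a factor it moves only on $I$, and by at most $dMD/(N-2)$ in each coordinate. We obtain a signed run as soon as $N\ge2+dMD/\mu_d$. Since $d\le K$ and $M\le2^K$, this threshold is at most $2^{P(K)}$ for a fixed polynomial $P$. ∎

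### 3.2 Small solutions suffice

A *system* over $\Sigma$ is a finite conjunction of linear constraints and *word constraints* $X\overset{w}{\rightsquigarrow}Y$, where $X,Y$ are $d$-tuples of variables and $w\in\Sigma^*$. The rank of a word constraint is the rank of its word. The size of a system counts $\Sigma$ and the whole conjunction, **except for the words**. The solutions of a system form a convex set.

**Lemma 3.** *Let $S$ be a solvable system of size at most $K$ with a constraint $X\overset{w}{\rightsquigarrow}Y$ of rank $r\ge1$. This constraint can be replaced by linear constraints so that the resulting system $S'$ is solvable, has size polynomial in $K$, and has the following property. If $K'\ge K$ and $z^*$ is a solution of $S'$ of size at most $K'$, then*

1. *$z^*$ solves $S$; or*
2. *$S$ remains solvable when $w$ is replaced by some subword $v=v_0b_1v_1\cdots b_tv_t$, where $t<2^{P(K')}$, the $b_i$ are letters, and the $v_i$ have rank less than $r$.*

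*Proof.* Fix a solution $z$ of $S$ and let $V=\operatorname{span}(w)$. The new constraints say that $X,Y\ge0$, that $Y-X\in V$, and that every entry of $X$ or $Y$ that is positive in $z$ is positive. They have polynomial size, and $z$ satisfies them.

Put $z_\theta=(1-\theta)z+\theta z^*$, and write $x_\theta,y_\theta$ for its values on $X,Y$. By convexity, $z_\theta$ solves $S'$ for all $\theta\in[0,1]$. Those $\theta\in[0,1]$ with $x_\theta\overset{w}{\rightsquigarrow}y_\theta$ form a closed interval with rational endpoints that contains $0$. Let $\theta$ be its maximum. If $\theta=1$, the first case holds.

Suppose $\theta<1$. Take a lazy run on $w$ from $x_\theta$ to $y_\theta$ and delete the letters with coefficient $0$. This leaves a run $x_\theta\xrightarrow{v}y_\theta$, so $z_\theta$ solves $S$ with $v$ in place of $w$. Repeatedly cutting off the shortest prefix of rank $r$ gives $v=v_0b_1v_1\cdots b_tv_t$, where each $v_{i-1}b_i$ spans $V$ and each $v_i$ has rank less than $r$.

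Assume $t\ge2^{P(K')}$. The new constraints ensure that
$$\operatorname{supp}(x_\theta)\subseteq\operatorname{supp}(x_1),\qquad\operatorname{supp}(y_\theta)\subseteq\operatorname{supp}(y_1),\qquad y_1-x_1\in V.$$
After attaching $v_t$ to the last spanning factor, we can apply Lemma 2 and get a signed run on $v$ from $x_1$ to $y_1$. Combine it, with weight $\varepsilon$, with the run from $x_\theta$ to $y_\theta$. The counters stay nonnegative and the coefficients stay at most $1$. For small $\varepsilon>0$ the coefficients also stay positive. Hence $\theta+\varepsilon(1-\theta)$ lies in the interval, contradicting the choice of $\theta$. ∎

Consider the solvable systems of size at most $K$ whose word constraints have rank at most $r$, with at most $m$ of rank exactly $r$. Let $B_{r,m}(K)\ge K$ be the least bound, a priori possibly infinite, such that each of them has a solution of at most that size.

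**Lemma 4.** *There is a constant $c$ such that $B_{r,m}\le F_r^{\,c3^m}$ for all $r\ge2$ and $m\ge0$.*

*Proof.* Constraints of rank $0$ say $X=Y\ge0$, so $B_{1,0}$ is polynomially bounded. A system of size $K$ has at most $K$ word constraints, so $B_{r+1,0}(K)=B_{r,K}(K)$.

Let $q$ be a sufficiently large fixed polynomial. Put $E_1=q$, and $E_r=2^q$ for $r\ge2$. We claim that, for all $r\ge1$,
$$B_{r,m+1}\le B_{r,m}\circ E_r\circ B_{r,m}\circ E_r.\tag{1}$$

Let $S$ have size at most $K$ and $m+1$ constraints of rank $r$. Apply Lemma 3 to one of them. The system $S'$ has a solution of size at most $K'=B_{r,m}(E_r(K))$. In the first case of the lemma, this solves $S$. In the second case, we express $X\overset{v}{\rightsquigarrow}Y$ without using rank $r$.

If $r\ge2$, we introduce variables for the vectors before and after each $b_i$, and for its coefficient. Each $b_i$ then gives linear constraints, and each $v_i$ gives a word constraint of smaller rank.

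If $r=1$, the $v_i$ consist of zero vectors and the $b_i$ are collinear. Let $n_a$ be the number of indices $i$ with $b_i=a$. We use the zonotope constraints
$$X,Y\ge0,\qquad Y-X=\sum_{a\in\Sigma}\lambda_aa,\qquad 0\le\lambda_a\le n_a.$$
They are clearly necessary. For sufficiency, drop the letters pointing against $Y-X$ and scale the others down, so that the lazy run moves monotonically from $X$ to $Y$. The numbers $n_a$ have at most $P(K')$ bits.

In both situations we obtain a solvable system of size at most $E_r(K')$ with $m$ constraints of rank $r$. Its solutions restrict to solutions of $S$, because $v$ is a subword of $w$. This proves (1). The recurrence is solved in Appendix A. ∎

To return from lazy runs to runs, we pass to a relative interior.

*Proof (of Theorem 1).* The set $Z=\{z\mid x\overset{u}{\rightsquigarrow}z\overset{v}{\rightsquigarrow}y\}$ is convex. By assumption it contains a point $z^\circ$ with $x\xrightarrow{u}z^\circ\xrightarrow{v}y$. It is described by a system of size polynomial in $n$, with two word constraints of rank at most $d$.

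We choose affinely independent points $z_0,z_1,\dots$ of $Z$, each by an application of Lemma 4 with $r=d$ and $m=2$. Suppose $Z$ is not contained in the affine hull of the points chosen so far. This hull is defined by equations of size polynomial in those points, and some point of $Z$ violates one of them. We add the corresponding strict inequality to the system for $Z$ and take a small solution as the next point.

After at most $d+1$ choices, the points have the same affine hull as $Z$. Their barycentre $z$ has size at most $F_d^{O(d)}(n)$ and lies in the relative interior of $Z$. Hence $z'=z+\delta(z-z^\circ)$ belongs to $Z$ for some $\delta>0$, and $z=(z'+\delta z^\circ)/(1+\delta)$. The same combination of a lazy run through $z'$ and a run through $z^\circ$ is a run through $z$. ∎

## 4 The Complexity of the Automata

We now bound the size of automata from both sides.

**Theorem 5.** *Given a continuous VAS or VASS of dimension $d\ge2$ and vectors $x,y$, of total size $n$, one can compute a deterministic finite automaton for its language in time $F_d^{O(d)}(n)$.*

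**Theorem 6.** *For every $d\ge3$ there is a set $\Sigma\subseteq\{-1,0,1,2\}^d$ of $d$ vectors with the following property. For all $n\ge0$, every nondeterministic finite automaton for $L_\Sigma(4^{-n-1}e,\,e)$, where $e=(1,0,\dots,0)$, has at least $F_{d-2}(n)$ states.*

For $n=d$, these instances have size polynomial in $d$ and require $F_{d-2}(d)$ states. Hence there is no primitive recursive bound on the size of the automata.

### 4.1 Fixed dimension is primitive recursive

*Proof (of Theorem 5).* It suffices to treat $L=L_\Sigma(x,y)$, since a product with the control graph accounts for states. Let $C$ be the finite set of nonnegative vectors within the size bound of Theorem 1. For a word $u$, the set
$$C(u)=\{z\in C\mid x\xrightarrow{u}z\}$$
can be computed by linear programming. By Theorem 1, $uv\in L$ if and only if $z\xrightarrow{v}y$ for some $z\in C(u)$. So $C(u)$ determines the residual $\{v\mid uv\in L\}$.

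The states of the automaton are words, and initially the empty word is the only one. For each state $u$ and letter $a$, we look for a state $u'$ with $C(u')=C(ua)$ and direct the $a$-transition to it. If there is none, we add $ua$ as a new state and use it. A state $u$ is accepting if $u\in L$.

By induction, the state reached on a word has the same residual as that word, so the automaton recognises $L$. It has at most $2^{|C|}$ states, each of length at most $2^{|C|}$. The running time is elementary in $n+|C|$, and hence at most $F_d^{O(d)}(n)$. ∎

### 4.2 Ackermannian automata are necessary

Fix $k=d-1\ge2$. We name the unit vectors $e,r_0,\dots,r_{k-1}$, use the same names for the counters, and put $r_k=0$. The set $\Sigma$ consists of
$$a_0=e-r_0,\qquad a_j=-e+2r_{j-1}-r_j\quad(1\le j\le k).$$
Intuitively, $a_j$ doubles a part of the counter $e$, but deposits the result in $r_{j-1}$. The lower letters can retrieve the deposit, using what remains in $e$ as a seed. The more of them we allow, the smaller this seed can be.

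**From words to costs.** Define
$$U_0=\{a_0\},\qquad U_j=(a_jU_{j-1})^+\quad(1\le j\le k).$$
For $j\ge1$, a word of $U_j$ factors uniquely as $a_ju_1\cdots a_ju_m$ with $u_i\in U_{j-1}$. We define *costs* by
$$s(a_0)=0,\qquad s(a_ju_1\cdots a_ju_m)=\prod_{i=1}^m\frac{1+s(u_i)}2.$$
For $j\ge1$, all costs lie strictly between $0$ and $1$.

**Lemma 7.** *Let $u\in U_j$.*

1. *If $0\le\xi<\eta\le1$ and $\xi\ge s(u)\eta$, then $\xi e+(\eta-\xi)r_j\xrightarrow{u}\eta e$.*
2. *If a run on $u$ starts in $\xi e$ and ends with value $\eta$ in counter $e$, then $\xi\ge s(u)\eta$.*

*Proof.* We prove the first item by induction on $j$. For $j=0$, use the coefficient $\eta-\xi$. For $u=a_ju_1\cdots a_ju_m$, put $t_i=(1+s(u_i))/2$ and
$$\xi_i=(1-\lambda)\,\eta\,t_{i+1}\cdots t_m+\lambda\eta,$$
where $\lambda\in[0,1)$ is chosen so that $\xi_0=\xi$. Then $\xi_0<\dots<\xi_m=\eta$ and $\xi_{i-1}\ge t_i\xi_i$.

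From $\xi_{i-1}e+(\xi_i-\xi_{i-1})r_j$, the letter $a_j$ with coefficient $\xi_i-\xi_{i-1}$ leads to
$$\xi'e+(\xi_i-\xi')r_{j-1},\qquad\text{where }\xi'=2\xi_{i-1}-\xi_i.$$
We have $0\le s(u_i)\xi_i\le\xi'<\xi_i$. By induction, $u_i$ leads on to $\xi_ie$. Adding $(\eta-\xi_i)r_j$ to every vector of this $i$-th run and concatenating the $m$ runs proves the item.

For the second item, let $M_j(c)$ be the sum of the entries of $c$ at $e,r_0,\dots,r_{j-1}$. Define linear forms
$$W_0=M_0,\qquad W_j=\tfrac12(M_j+W_{j-1}).$$
On nonnegative vectors we have $M_0\le W_j\le M_j$. Since $W_j(\xi e)=\xi$, it suffices to show that
$$c\xrightarrow{u}c'\quad\text{implies}\quad W_j(c)\ge s(u)\,W_j(c').\tag{2}$$

This is trivial for $j=0$. For $j\ge1$, costs multiply, so we need only consider one block $c\xrightarrow{a_j}c''\xrightarrow{u'}c'$ with $u'\in U_{j-1}$. We have $M_j(a_j)=1$ and $W_{j-1}(a_j)=-1$, so $W_j(c)=W_j(c'')$. The letters of $u'$ preserve $M_j$. By induction,
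$$
\begin{aligned}
2W_j(c)&=M_j(c'')+W_{j-1}(c'')\\
&\ge M_j(c')+s(u')\,W_{j-1}(c')\\
&\ge\frac{1+s(u')}2\bigl(M_j(c')+W_{j-1}(c')\bigr)=(1+s(u'))\,W_j(c').
\end{aligned}
$$
The last inequality uses $s(u')\le1$ and $M_j(c')\ge W_{j-1}(c')$. This proves (2). ∎

In particular, for $u\in U_k$ and $0<\xi<\eta\le1$,
$$\xi e\xrightarrow{u}\eta e\quad\Longleftrightarrow\quad s(u)\le\xi/\eta.\tag{3}$$

**Costs are closely spaced.** Every threshold has a cost extremely close below it. To quantify this, let
$$g_1(n)=n+1,\qquad g_j(n)=n+g_{j-1}^{\,n+1}(0)\quad(j\ge2).$$
These functions are increasing and satisfy $g_j(n)>n$.

**Lemma 8.** *Let $1\le j\le k$, $n\ge0$ and $0<\tau\le2^{-n}$. Then some $u\in U_j$ satisfies $0<\tau-s(u)\le2^{-g_j(n)}$.*

*Proof.* Choose $N\ge n+1$ with $2^{-N}<\tau\le2^{1-N}$. For $j=1$, take $u=(a_1a_0)^N$, which has cost $2^{-N}$.

For $j\ge2$, write $\tau=2^{-N}(1+\delta_0)$ and put $n_i=g_{j-1}^{\,i}(0)$. Then $0<\delta_0\le1=2^{-n_0}$. Suppose $0<\delta_{i-1}\le2^{-n_{i-1}}$. By induction on $j$, there is $u_i\in U_{j-1}$ with $0<\delta_{i-1}-s(u_i)\le2^{-n_i}$. Define $\delta_i$ by
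$$1+\delta_{i-1}=(1+s(u_i))(1+\delta_i).$$
Then $0<\delta_i\le\delta_{i-1}-s(u_i)\le2^{-n_i}$.

The word $u=a_ju_1\cdots a_ju_N$ satisfies $\tau=s(u)(1+\delta_N)$. Therefore
$$0<\tau-s(u)\le\tau\delta_N\le2^{-n-n_N}\le2^{-g_j(n)}.\qquad∎$$

The next estimate is proved in Appendix B.

**Lemma 9.** *For $k\ge2$ and $n\ge0$, we have $g_k(2n+1)\ge F_{k-1}(n)+2n+2$.*

From now on, let $\sigma=2^{-2n-1}$ and $F=F_{k-1}(n)$. Lemmas 8 and 9 give:
$$\text{for every }\tau\in(0,\sigma]\text{ there is }u\in U_k\text{ with }0<\tau-s(u)\le\sigma2^{-F-1}.\tag{4}$$

*Proof (of Theorem 6).* The language in question is $L=L_\Sigma(\frac\sigma2e,e)$. Take $u$ from (4) with $\tau=\sigma$, and note that $s(u)\ge\sigma/2$. The word $b=a_{k-1}\cdots a_1a_0$ lies in $U_{k-1}$ and has cost in $[\frac12,1)$.

For $i\ge1$, the word $w_i=u\,a_k\,b^i$ lies in $U_k$ and has cost $s(u)(1+s(b)^i)/2$. By (3),
$$w_i\in L\quad\Longleftrightarrow\quad s(u)\,s(b)^i\le\sigma-s(u).$$
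Since $\sigma-s(u)>0$, there is a least $i\ge1$ with $w_i\in L$. It satisfies $\frac\sigma2\,2^{-i}\le\sigma2^{-F-1}$, so $i\ge F$.

Consider an accepting computation of an automaton for $L$ on $w_i$. Its states after the prefixes $w_1,\dots,w_i$ are pairwise distinct. Otherwise we could remove a loop and accept some $w_{i'}$ with $1\le i'<i$. Hence the automaton has at least $F$ states. ∎

## 5 The Complexity of Language Equivalence

Theorem 6 limits algorithms that construct an automaton. We now show that comparing two languages is hard for every algorithm.

**Theorem 10.** *Inclusion and equivalence of labelled languages of continuous VASS are Ackermann-complete. In fixed dimension $d\ge12$, they are $\mathbf F_{d-9}$-hard and belong to $\mathbf F_{d+1}$. Hardness holds already for two unlabelled languages $L_{\mathcal V}(x,y)$ and $L_{\mathcal V}(x,y')$, where $y$ and $y'$ differ in one coordinate.*

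We reduce from a bounded form of Post's correspondence problem. An instance consists of nonerasing morphisms $h_1,h_2:\Gamma^*\to\{1,2\}^*$, and a solution is a word $v\in\Gamma^+$ with $h_1(v)=h_2(v)$.

The *value* of a digit string $c_1\cdots c_m\in\{1,2\}^+$ is $\sum_jc_j2^{j-1}$. It lies between $2^m-1$ and $2^{m+1}-2$, and distinct strings have distinct values. Let $A_i(v)$ be the value of $h_i(v)$. As these values are integers,
$$v\text{ is a solution}\quad\Longleftrightarrow\quad A_1(v)+A_2(v)<2\min_iA_i(v)+1.\tag{5}$$
The VASS will use a prefix from $U_k$ to choose a threshold, and then compare both sides of this inequality with it.

**Encoding an instance.** To the counters of Section 4.2 we add $p_1,p_1',p_2,p_2',z_0,z_1,z_2$, which gives dimension $k+8$. Put
$$a_*=-e+p_1+p_2+z_1+z_2.$$
The *multiplier gadget* for side $i\in\{1,2\}$ and digit $c$ is the two-letter word
$$(p_i'-p_i)\ \ (2p_i-p_i'+2c\,z_i+c\,z_0).$$
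For $\gamma\in\Gamma$, let $G(\gamma)$ list the gadgets of side $1$ for the digits of $h_1(\gamma)$, followed by those of side $2$ for the digits of $h_2(\gamma)$. Extend $G$ to a morphism. Finally, let
$$\kappa=(-3p_1)(-3p_2)(-3z_0)(-3z_1)(-3z_2).$$

We choose $\mathcal V$ so that its paths from the initial to the final state spell exactly the words
$$u\,a_*\,G(v)\,\kappa\qquad(u\in U_k,\ v\in\Gamma^+).$$
This takes polynomial size, since $U_k=b_k\{b_1,\dots,b_k\}^*$ with $b_j=a_j\cdots a_1a_0$. The source and the two targets are
$$x=\tfrac\sigma2e,\qquad y=\tfrac12(e+z_1+z_2),\qquad y'=y+\tfrac12z_0.$$

**Lemma 11.** *Let $w=u\,a_*\,G(v)\,\kappa$ be as above, and put $\beta=\sigma/s(u)-1$ and $A_i=A_i(v)$. Then $x\xrightarrow{w}y$ if and only if $\beta(2A_i+1)>1$ for $i=1,2$. Moreover, $x\xrightarrow{w}y'$ if and only if, in addition, $\beta(A_1+A_2)>1$.*

*Proof.* Consider a run to $y$ or $y'$, and let $\varepsilon$ be the coefficient of $a_*$. No later letter changes counter $e$, so its value after $u$ is $\frac12+\varepsilon$. Lemma 7(2) gives $\varepsilon\le\beta/2$.

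After $a_*$, the sum of the counters $p_i$ and $p_i'$ is $\varepsilon$. The first letter of a gadget of side $i$ preserves this sum. The second increases it by its coefficient, which is at most the sum itself. Hence this coefficient is at most $\varepsilon2^{j-1}$ in the $j$-th gadget of side $i$. Just before $\kappa$, we therefore have
$$z_i\le\varepsilon(2A_i+1)\quad(i=1,2),\qquad z_0\le\varepsilon(A_1+A_2).$$
The word $\kappa$ strictly decreases these three counters, so the stated conditions are necessary.

Conversely, assume $\beta(2A_i+1)>1$ for $i=1,2$, and put $\varepsilon=\min(\beta,1)/2>0$. By (3), $u$ leads from $x$ to $(\frac12+\varepsilon)e$. We give $a_*$ the coefficient $\varepsilon$.

Let $\lambda_i=\min(\varepsilon,1/A_i)$. We give both letters of the $j$-th gadget of side $i$ the coefficient $\lambda_i2^{j-1}$, which is at most $\lambda_iA_i\le1$. Before this gadget, $p_i$ holds $\varepsilon-\lambda_i+\lambda_i2^{j-1}$ and $p_i'$ holds $0$, so the counters stay nonnegative. Just before $\kappa$, we have $p_i'=0$, $0<p_i\le\frac32$, and
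$$z_i=\varepsilon+2\min(\varepsilon A_i,1)\quad(i=1,2),\qquad z_0=\min(\varepsilon A_1,1)+\min(\varepsilon A_2,1).$$

Since $A_i\ge1$, the assumption gives $\frac12<z_1,z_2\le\frac52$. Also $0<z_0\le2$, and $z_0>\frac12$ if $\beta(A_1+A_2)>1$. Thus $\kappa$ can lead to $y$, and under the additional condition it can lead to $y'$. ∎

*Proof (of Theorem 10).* For the upper bounds, construct the automata of Theorem 5, apply the morphisms, and compare the resulting finite automata. This takes time $F_d^{O(d)}$ in the size of the input.

For the lower bounds, Lemma 11 shows that $L_{\mathcal V}(x,y')\subseteq L_{\mathcal V}(x,y)$. The reverse inclusion, and with it equivalence, fails exactly when some $u$ and $v$ satisfy
$$\beta(A_1+A_2)\le1<\beta\,(2\min_iA_i+1).\tag{6}$$
If (6) holds, then $\beta>0$, and $v$ is a solution by (5).

Conversely, let $v$ be a solution with $m=|h_1(v)|$ and $2m+3\le F$. Put $A=A_1(v)=A_2(v)$ and $\tau=\sigma(2A+1)/(2A+2)$. Since $2A+2\le2^{m+2}$,
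$$\tau-\sigma\frac{2A}{2A+1}=\frac{\sigma}{(2A+1)(2A+2)}\ge\sigma2^{-F-1}.$$
By (4), some $u\in U_k$ satisfies $\sigma\frac{2A}{2A+1}\le s(u)<\tau$. This says that $\frac1{2A+1}<\beta\le\frac1{2A}$, which is (6).

Now fix a deterministic Turing machine, and consider an input on which it halts within $F_j(N)$ steps. We may assume that $j\ge3$ and that $N$ exceeds both the input length and a suitable constant. The textbook reduction [15] produces in polynomial time an instance $(h_1,h_2)$ that has a solution if and only if the machine accepts. In that case the computation history gives a solution with $m$ polynomial in $F_j(N)$, so
$$2m+3\le2^{F_j(N)}\le F_j(N+1).$$
Take $k=j+1$ and $n=N+1$. The two languages then differ if and only if the machine accepts.

The construction has dimension $j+9$ and takes time polynomial in $j$ and $N$. For fixed $j$, this proves $\mathbf F_j$-hardness. Letting $j$ and $N$ be primitive recursive functions of the input length proves Ackermann-hardness. Here we use that these classes are closed under complement. ∎

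## 6 Conclusion

We have shown that automata for languages of continuous VASS have Ackermannian size in the worst case, even without control states. The dimension determines the level of the fast-growing hierarchy up to an additive constant. Comparing two such languages is Ackermann-complete.

We leave two questions unanswered. The first is whether the exact level in dimension $d$ is $d-2$, $d-1$ or $d$. The second is whether equivalence remains Ackermann-hard without control states, which our reduction uses to synchronise the two morphisms.

## A Missing Proofs of Section 3

*End of the proof of Lemma 4.* All functions below are nondecreasing and at least the identity, and all arguments are at least $1$. Put $G_{r,m}=B_{r,m}\circ E_r$. By (1),
$$G_{r,m+1}\le G_{r,m}\circ G_{r,m}\circ E_r\le G_{r,m}^{\,3},$$
so $B_{r,m}\le G_{r,m}\le G_{r,0}^{\,3^m}$. It remains to find $c$ with $G_{r,0}\le F_r^{\,c}$ for all $r\ge2$.

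The function $G_{1,0}$ is polynomially bounded. Hence $B_{2,0}(K)\le G_{1,0}^{\,3^K}(K)$ has an elementary bound, and so does $G_{2,0}$. Choose $c$ so large that, for all $K\ge1$,
$$G_{2,0}(K)\le F_2^{\,c}(K)\qquad\text{and}\qquad c\,3^{E_2(K)}\le F_2^{\,c-1}(K).$$
Suppose $G_{r,0}\le F_r^{\,c}$ for some $r\ge2$, and write $E=E_{r+1}(K)=E_2(K)$. Then
$$G_{r+1,0}(K)=B_{r,E}(E)\le F_r^{\,c3^E}(E)\le F_{r+1}(c3^E)\le F_{r+1}^{\,c}(K).\qquad∎$$

## B Missing Proofs of Section 4

*Proof of Lemma 9.* Since $F_{k-1}(n)\ge2n+1$, it suffices to prove
$$g_k(2n+1)\ge2F_{k-1}(n)+1.$$
We use induction on $k$. For $k=2$ equality holds, because $g_2(n)=F_1(n)=2n+1$.

For $k\ge2$ we have $g_k(m)\ge2m+1$ for all $m$, and hence $g_k^{\,n+1}(0)\ge2^{n+1}-1\ge2n+1$. Applying the induction hypothesis $n+1$ times gives
$$g_{k+1}(2n+1)\ge g_k^{\,2n+2}(0)\ge g_k^{\,n+1}(2n+1)\ge2F_{k-1}^{\,n+1}(n)+1=2F_k(n)+1.\qquad∎$$
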